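\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\lara}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[Optimal scales for very weak solutions]{Optimal regularisation scales and
convergence for very weak solutions of hyperbolic second order equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L10, 35D30; Secondary 46F05, 46F30}
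\keywords{Weakly hyperbolic equations, very weak solutions, mollifiers, loss of derivatives}

\begin{document}

\begin{abstract}
We determine exactly how fast one may regularise a weakly hyperbolic second order equation
whose coefficients are distributions in time. If the mollifier has exponential tails, the
Cauchy problem has a very weak solution in Sobolev spaces, and in all Gevrey classes at once,
at the scale $1/\log(1/\eps)$. No regularisation of higher accuracy works for all
coefficients. For the usual compactly supported mollifiers the threshold is different, and we
find it as well. The existence theorem and its optimal scale extend to coefficients depending
on time and space, with arbitrary lower order terms. Finally, for time dependent coefficients
which are merely measures, with no mass at the initial time, very weak solutions converge to a
limit independent of the mollifier and of the scale.
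\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{CP}
\begin{split}
\partial_t^2u-\sum_{i=1}^n b_i(t)\partial_t\partial_{x_i}u
-\sum_{i,j=1}^n a_{ij}(t)\partial_{x_i}\partial_{x_j}u&=0,\qquad t\in[0,T],\ x\in\R^n,\\
u(0,\cdot)=g_0,\qquad \partial_tu(0,\cdot)&=g_1,
\end{split}
\end{equation}
under the following hypothesis.
\begin{itemize}
\item[(H)] The entries of $a=(a_{ij})$ and $b=(b_i)$ are real, compactly supported
distributions on $\R$, the matrix $a$ is symmetric, and $a\xi\cdot\xi\ge0$ for every
$\xi\in\R^n$.
\end{itemize}
Thus $a$ is a matrix of finite measures, while $b$ may have any order. The characteristic
roots may coincide. Media which are switched on and off, or which receive an impulse at a given
time, lead to such equations, with step functions or Dirac masses as coefficients.

Already for regular coefficients the problem need not be solvable in distributions. Colombini,
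De Giorgi and Spagnolo \cite{CDS} showed this for continuous positive $a$, and Colombini and
Spagnolo \cite{CS} for smooth non-negative $a$. For $b=0$, the problem is well-posed in the
analytic class if $a\in L^1$ \cite{CDS}, and in the Gevrey classes $\gamma^s$ with $s<1+\mu/2$
if $a\in C^\mu$ \cite{CJS}.

To treat distributional coefficients, Garetto and Ruzhansky \cite{GR} introduced \emph{very
weak solutions}. One mollifies the coefficients at a scale $\omega(\eps)\to0$ and asks that
the solutions $u_\eps$ be moderate, that is, bounded by negative powers of $\eps$. Their main
theorem gives a very weak solution of \eqref{CP}, for diagonal $a$, in each Gevrey class of
order $s>1$. For Gevrey data their scale is $(\log(1/\eps))^{-r}$ with some $r<1$. They also
show that $u_\eps$ tends to the classical solution when $a$ and $b$ are at least $C^2$.

The theory has since been extended to higher order equations with bounded principal
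coefficients \cite{G15}, to lower order terms under Levi conditions \cite{DGL1}, and to other
spatial operators \cite{RT,RY}. In the weakly hyperbolic case these papers work in spaces of
Gevrey type, and their general consistency theorems require at least H\"older coefficients.
Limits for particular singular coefficients are studied in \cite{DO,DGL1}. Coefficients
depending on $x$ are treated in \cite{G21,DGL2}, and triangular systems in \cite{GS}.
Logarithmic conditions on the regularisation are familiar from Colombeau theory, see
\cite{LO,GO}. For \eqref{CP} they have, as far as we know, only been shown to be sufficient.

This leaves three questions. Are Gevrey spaces needed? Which scales can be used? Does the very
weak solution have a limit when the coefficients are really singular? We prove that
\begin{itemize}
\item Gevrey spaces are not needed. At the scale $1/\log(1/\eps)$, whatever the order of $b$,
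there is one net which is moderate in Sobolev spaces and is a very weak solution of every order
$s\ge1$. This scale is optimal among all regularisations of $a$, whether or not they are
convolutions (Theorem \ref{thm_main});
\item the admissible scales for coefficients and data can be characterised, and the answer
depends on the tails of the mollifier (Theorems \ref{thm_scales} and \ref{thm_none});
\item the same optimal scale applies when the coefficients depend on $(t,x)$, with no Levi
conditions (Theorem \ref{thm_tx});
\item very weak solutions of \eqref{CP} converge to a canonical limit with no regularity
assumption on $a$, and with an assumption on $b$ which allows measures and derivatives of
continuous functions (Theorem \ref{thm_conv}).
\end{itemize}

Our upper bounds use the approximate energies of \cite{CDS,CJS}; see Ghisi and Gobbino
\cite{GG} for a recent variational account of that method. We use it in place of the
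quasi-symmetriser of \cite{GR}, because $b$ then drops out of the estimates. A mollifier with
$|\psi'|\le C\psi$ makes the regularised coefficient satisfy an inequality of the kind
introduced by Oleinik \cite{O}. Our first lower bound is a perturbation of the resonant example
of \cite{CDS}. The second uses a different mechanism, in which $b$ changes sign and exchanges
the two characteristic modes. In both, the blocks are arranged on accumulating intervals, as in
\cite{CDS,CS}.

\section{Main results}\label{sec_main}

We first recall the results of \cite{GR}. Replace the coefficients in \eqref{CP} by smooth
approximations $a_\eps,b_\eps$, $0<\eps\le1$, each of whose derivatives is bounded by a power
of $1/\eps$, and replace the data by approximations $g_{0,\eps},g_{1,\eps}$. The net of
solutions $(u_\eps)_\eps$ is a \emph{very weak solution of order $s$} if, for $t\in[0,T]$ and
$x$ in any compact set, it satisfies estimates of the form
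\begin{equation}\label{gev_mod}
|\partial_t^k\partial_x^\nu u_\eps(t,x)|\le c_k\,\eps^{-N_k}c^{|\nu|}(\nu!)^s\eps^{-|\nu|}
\qquad\text{for all }k,\nu,\eps.
\end{equation}
At $t=0$ these include the bounds required of the regularised data.

\begin{theorem}[{\cite[Theorems 2.6, 2.7 and 7.1]{GR}}]\label{thm_GR}
Let $a,b$ satisfy {\rm(H)} and be supported in $[0,T]$, with $a$ diagonal.
\begin{itemize}
\item[(i)] If $g_0,g_1\in\E'(\R^n)$ and $s>1$, then \eqref{CP} has a very weak solution of
order $s$.
\item[(ii)] If $a,b\in C^k$, $k\ge2$, and $1<s<1+k/2$, then the solutions of the mollified
problems converge to the Gevrey solution for data in $\gamma^s_c(\R^n)$, and to the
ultradistributional solution for data in $\E'(\R^n)$.
\end{itemize}
\end{theorem}

We write $\lara\xi=(1+|\xi|^2)^{1/2}$. The symbol $O(\cdot)$ refers to $\eps\to0$ unless
stated otherwise.

\begin{definition}
\leavevmode
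\begin{itemize}
\item[(i)] A \emph{scale} is a function $\omega=\omega(\eps)$ with $\eps\le\omega(\eps)\le1$
and $\omega(\eps)\to0$ as $\eps\to0$.
\item[(ii)] A \emph{mollifier} is a Schwartz function $\psi\ge0$ on $\R$ with $\int\psi=1$. It
is of \emph{type} (E) if $|\psi'|\le C\psi$. It is of \emph{type} (C) if $\{\psi>0\}$ is a
bounded interval and $\psi$ is monotone near each of its ends.
\item[(iii)] A net $(u_\eps)_\eps$ in $C^\infty([0,T];H^\infty(\R^n))$ is \emph{moderate} if
for all $k,r$ there is $N$ with $\sup_t\|\partial_t^ku_\eps(t)\|_{H^r}=O(\eps^{-N})$. It is
\emph{negligible} if all these norms are $O(\eps^q)$ for every $q$. The same terms apply to
nets independent of $t$.
\end{itemize}
\end{definition}

After normalisation, $\e^{-\lara t}$ is of type (E), and the standard bump function
$\e^{-1/(1-t^2)}1_{|t|<1}$ is of type (C). Fix $\rho$ with $\widehat\rho\in C_c^\infty(\R^n)$
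and $\widehat\rho(0)=1$. Given scales $\omega$ and $\kappa$, we set
\begin{equation}\label{regs}
a_\eps=a*\psi_{\omega(\eps)},\qquad b_\eps=b*\psi_{\omega(\eps)},\qquad
g_{j,\eps}=g_j*\rho_{\kappa(\eps)},
\end{equation}
where $\psi_\omega=\omega^{-1}\psi(\cdot/\omega)$ and
$\rho_\kappa=\kappa^{-n}\rho(\cdot/\kappa)$. Unless we say otherwise, $u_\eps$ solves
\eqref{CP} with these coefficients and data. The central condition is
\begin{equation}\label{L}
\frac1{\omega(\eps)}=O\Big(\log\frac1\eps\Big).
\end{equation}

\begin{theorem}\label{thm_main}
Let $\omega$ be a scale.
\begin{itemize}
\item[(i)] Assume {\rm(H)} and \eqref{L}, and let $\psi$ be of type {\rm(E)}. There are
$C,N$, independent of $b$, such that for all $r\in\R$, $t\in[0,T]$ and arbitrary data
$g_{0,\eps},g_{1,\eps}\in H^r$,
\begin{equation}\label{sob}
\|u_\eps(t)\|_{H^r}+\|\partial_tu_\eps(t)\|_{H^{r-1}}
\le C\eps^{-N}\big(\|g_{0,\eps}\|_{H^r}+\|g_{1,\eps}\|_{H^r}\big).
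\end{equation}
For $g_0,g_1\in\E'(\R^n)$ and every scale $\kappa$, the net $(u_\eps)_\eps$ is moderate and is
a very weak solution of order $s$ for all $s\ge1$. Any moderate net which solves the
regularised problem up to negligible errors differs from it by a negligible net.
\item[(ii)] Assume that \eqref{L} fails, and let $0\ne g\in C_c^\infty(\R^n)$. There is a
continuous $a$ as in {\rm(H)}, positive definite on $[0,T]$, with the following property. If
$b_\eps=0$ and $(a_\eps)_\eps$ is any net of smooth real symmetric matrices with
\begin{equation}\label{acc}
\sup_{t\in[0,T]}\Big\|\int_0^t(a_\eps-a)\,d\tau\Big\|=O(\omega(\eps)),
\end{equation}
then for at least one of the data $(g,0)$, $(0,g)$ there is no moderate net of solutions.
\end{itemize}
\end{theorem}

A bounded function has a Lipschitz primitive, so \eqref{acc} holds for
$a_\eps=a*\psi_{\omega(\eps)}$ with any mollifier.

One can also slow down the regularisation of the data. We call the pair $(\omega,\kappa)$
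\emph{admissible} for $\psi$ if $(u_\eps)_\eps$ is moderate for all $a,b$ satisfying (H) and
all $g_0,g_1\in\E'(\R^n)$.

\begin{theorem}\label{thm_scales}
Let $\omega$ and $\kappa$ be scales.
\begin{itemize}
\item[(i)] For $\psi$ of type {\rm(E)}, the pair $(\omega,\kappa)$ is admissible if and only
if
\begin{equation}\label{condE}
\frac1{\omega+\kappa}=O\Big(\log\frac1\eps\Big).
\end{equation}
\item[(ii)] For $\psi$ of type {\rm(C)}, the pair $(\omega,\kappa)$ is admissible if and only
if
\begin{equation}\label{condC}
\frac1\omega\log\Big(1+\frac\omega\kappa\Big)=O\Big(\log\frac1\eps\Big).
\end{equation}
\item[(iii)] Let $\psi$ be of type {\rm(C)} and $s>1$. The net with unregularised data
$g_{j,\eps}=g_j$ is moderate for all $a,b$ satisfying {\rm(H)} and all
$g_0,g_1\in\gamma^s_c(\R^n)$ if and only if
\begin{equation}\label{condG}
\frac1\omega\log\frac1\omega=O\Big(\log\frac1\eps\Big).
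\end{equation}
\end{itemize}
When these conditions hold, $(u_\eps)_\eps$ is a very weak solution of every order $\ge1$ in
{\rm(i)} and {\rm(ii)}, and of order $s$ in {\rm(iii)}. Condition \eqref{condE} is necessary
for every mollifier, and \eqref{condC} and \eqref{condG} are necessary for every compactly
supported mollifier.
\end{theorem}

Condition \eqref{condG} means that $\omega(\eps)\ge c\log\log(1/\eps)/\log(1/\eps)$ for small
$\eps$. The Friedrichs scale $\omega=\eps$ is admissible in (i) and (ii) precisely when
$1/\kappa=O(\log(1/\eps))$. On the other hand, if $\kappa=\eps$ then no scale $\omega$
satisfies \eqref{condC}. A single equation with smooth coefficients exhibits this failure.

\begin{theorem}\label{thm_none}
There are $a,b\in C_c^\infty((0,T))$ satisfying {\rm(H)}, with $a$ diagonal, such that for
$\kappa=\eps$, every compactly supported mollifier and every scale $\omega$, at least one of
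the data $(\delta_0,0)$, $(0,\delta_0)$ gives a net which is not moderate.
\end{theorem}

\begin{remark}
Sections 5 and 6 of \cite{GR} use a compactly supported $\psi$ and mollify the data at the
scale $\eps$. In the arXiv version of December 2013, to which our references apply, they
require $\omega^{-1}\le c\,\eps^{r_1}(\log(1/\eps))^{r_2}$ with $r_1>0$. This is incompatible
with $\omega\to0$. By Theorem \ref{thm_none} and Remark \ref{rem_local}, no other choice of
$\omega$ makes those nets moderate for all distributional data. The statement of Theorem
\ref{thm_GR}(i) is not affected, since it leaves the regularisation free; it follows from
Theorem \ref{thm_main}(i).
\end{remark}

We next allow dependence on $x$ and lower order terms:
\begin{equation}\label{eq_tx}
\partial_t^2u-b\cdot\nabla\partial_tu-\dv(a\nabla u)+c\cdot\nabla u+d\,\partial_tu+e\,u=f.
\end{equation}
The coefficients are taken in $W^{-L,\infty}(\R^{1+n})$ for some integer $L\ge0$. This covers
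compactly supported distributions in $(t,x)$, as well as the coefficients in (H). Let $\psi$
now be $\e^{-\lara{(t,x)}}$, normalised on $\R^{1+n}$. Put
$a_\eps=a*\psi_\omega+\omega I$, and convolve the other coefficients with
$\psi_{\tilde\omega}$, where $\tilde\omega=\omega^{1/(2L+2)}$.

\begin{theorem}\label{thm_tx}
Let $a$ be real, symmetric and non-negative, and let $b$ be real. If \eqref{L} holds, then the
regularised Cauchy problem for \eqref{eq_tx} has a moderate solution for all moderate
$f_\eps,g_{0,\eps},g_{1,\eps}$, and this solution is negligible if they are. If \eqref{L}
fails, there are such coefficients and data with no moderate solution.
\end{theorem}

The term $\omega I$ separates the roots, a device also used in \cite{G15}. Strictly hyperbolic
problems regularised at sufficiently slow scales are treated in \cite{GO}. The point of
Theorem \ref{thm_tx} is the exact scale for $a$.

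We finally return to \eqref{CP} and let $\eps\to0$. For $s\ge1$ and $r\in\R$, let $X^s_r$ be
the Hilbert space with norm $\|\e^{r\lara\xi^{1/s}}\widehat f\,\|_{L^2}$. We say that
$B\in L^1_{\rm loc}$ has the \emph{one-sided values} $B(y\pm)$ at $y$ if
$h^{-1}\int_0^h|B(y\pm\tau)-B(y\pm)|\,d\tau\to0$ as $h\downarrow0$. Our assumption is:
\begin{itemize}
\item[(R)] $b=B'$, where $B\in L^1_{\rm loc}(\R;\R^n)$ has one-sided values almost everywhere
with respect to the measure $\tr a$. Moreover $B(0\pm)=0$ and $a(\{0\})=0$.
\end{itemize}
The last two conditions normalise $B$ and exclude an impulse at the initial time. The first
holds for every $a$ if $b$ is a measure or the derivative of a continuous function. If
$a\in L^1$, it holds for every $B\in L^1_{\rm loc}$. Put
\[
\Theta(y,\xi)=\int_0^1\exp\big(-i\xi\cdot((1-p)B(y-)+pB(y+))\big)\,dp,
\]
which is an averaged superposition in the sense of Vol'pert \cite{V}.

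\begin{theorem}\label{thm_conv}
Assume {\rm(H)}, and let the mollifier $\psi$ and the scale $\omega$ be arbitrary. Let either
$s=1$, or $1<s<1+\mu/2$ and $a\in C^\mu(\R)$ for some real $\mu>0$. Let $g_{j,\eps}\to g_j$ in
$X^s_r$, $j=0,1$, and let $r'<r$.
\begin{itemize}
\item[(i)] For small $\eps$, the net $(u_\eps)_\eps$ is bounded in $C^1([0,T];X^s_{r'})$.
\item[(ii)] If {\rm(R)} holds, then $u_\eps\to u$ in $C([0,T];X^s_{r'})$, where
$v=\widehat u(\cdot,\xi)$ is the unique continuous solution of
\begin{equation}\label{volterra}
v(t)=\widehat g_0(\xi)+\int_0^t\e^{i\xi\cdot B(\tau)}
\Big(\widehat g_1(\xi)-\int_{(0,\tau]}\Theta(y,\xi)v(y)\,d(a\xi\cdot\xi)(y)\Big)d\tau.
\end{equation}
In particular, $u$ does not depend on $\psi$, on $\omega$, or on the approximation of the data.
\item[(iii)] If $a,b\in L^1$, then $u$ is the usual solution of \eqref{CP}.
\end{itemize}
\end{theorem}

For data in $\E'(\R^n)$, regularised as in \eqref{regs}, one may take any $r<0$. The limit is
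then a Fourier hyperfunction if $s=1$, and an ultradistribution in $\mathcal D'_{(s)}$ if
$s>1$. For data in $\gamma^s_c$ one may take $r>r'>0$, and the convergence holds in
$\gamma^s$. Thus Theorem \ref{thm_GR}(ii) holds for every real $\mu>0$ in place of $k$, with
(R) in place of $b\in C^k$. The bound $1+\mu/2$ cannot be raised even for $b=0$, by the
examples in \cite{CJS}. Without (R) the net may have no limit, see Remark \ref{rem_R}. We make
no claim of convergence for \eqref{eq_tx}.

\section{Parameter dependent energy estimates}

After Fourier transformation in $x$, the regularised equation reads
\begin{equation}\label{ode}
v''-i\beta v'+\alpha v=0,\qquad \beta=b_\eps(t)\cdot\xi,\quad\alpha=a_\eps(t)\xi\cdot\xi.
\end{equation}
Let $M(t,\tau,\xi)$ be its propagator, which maps $(v,v')(\tau)$ to $(v,v')(t)$, and put
\[
\cN(\xi)=\sup_{t,\tau\in[0,T]}\|M(t,\tau,\xi)\|.
\]
We add a subscript $\eps$ when it is needed.

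\subsection{The energy}

\begin{lemma}\label{lem_energy}
Let $\varphi\ge1$ be Lipschitz on $[0,T]$, and put $E=\varphi^2|v|^2+|v'|^2$ and
\[
\Lambda=\int_0^T\Big(\frac{|\varphi'|}{\varphi}+\frac{|\varphi^2-\alpha|}{2\varphi}\Big)dt.
\]
Then $E(t)\le\e^{2\Lambda}E(\tau)$ for all $t,\tau\in[0,T]$, and
$\cN(\xi)\le\e^\Lambda\sup\varphi$.
\end{lemma}

\begin{proof}
Since $\beta$ is real,
$E'=2\varphi\varphi'|v|^2+2(\varphi^2-\alpha)\re(v'\bar v)$. Hence
\[
|E'|\le\big(2|\varphi'|/\varphi+|\varphi^2-\alpha|/\varphi\big)E.
\]
Now apply Gronwall's lemma, and note that
$|(v,v')|\le E^{1/2}\le\varphi\,|(v,v')|$.
\end{proof}

\subsection{Bounds for the propagator}

We need the following result of Colombini, Jannelli and Spagnolo \cite[Lemma 1]{CJS}. If
$\mu\ge1$ and $0\le f\in C^\mu([0,T])$, then $f^{1/\mu}$ is absolutely continuous and
\begin{equation}\label{cjs}
\|(f^{1/\mu})'\|_{L^1(0,T)}\le C(\mu,T)\|f\|_{C^\mu}^{1/\mu}.
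\end{equation}

\begin{proposition}\label{prop_upper}
Assume {\rm(H)}, let $\psi$ be a mollifier, and let $\alpha=(a*\psi_\omega)\xi\cdot\xi$ with
$0<\omega\le1$. The following estimates hold, with constants independent of $\omega$, $\xi$
and the real function $\beta$.
\begin{itemize}
\item[(i)] $\cN(\xi)\le\e^{C\lara\xi}$.
\item[(ii)] If $\psi$ is of type {\rm(E)}, then for all $t,\tau\in[0,T]$,
\[
|v(t)|+\lara\xi^{-1}|v'(t)|\le\e^{C/\omega}\big(|v(\tau)|+|v'(\tau)|\big).
\]
\item[(iii)] If $\psi$ is of type {\rm(C)}, then $\cN(\xi)\le(1+\omega\lara\xi)^{C/\omega}$.
\item[(iv)] For every $\delta>0$ there are $C_\delta,\omega_\delta>0$ such that
$\cN(\xi)\le C_\delta\e^{\delta|\xi|}$ for $\omega\le\omega_\delta$.
\item[(v)] If $a\in C^\mu(\R)$, $\mu>0$, then $\cN(\xi)\le\exp(C\lara\xi^{2/(2+\mu)})$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $m$ be the total mass of $\tr a$. Then $\int\alpha\,dt\le m|\xi|^2$ and
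$0\le\alpha\le C|\xi|^2/\omega$. In each case we apply Lemma \ref{lem_energy}.

(i) For $\varphi=\lara\xi$ we get $\Lambda\le(T+m)\lara\xi/2$.

(ii) The measure $a\xi\cdot\xi$ is non-negative, so $|\psi'|\le C\psi$ gives
$|\alpha'|\le C\alpha/\omega$. Take $\varphi=(1+\alpha)^{1/2}$. Then
$|\varphi'|/\varphi\le C/\omega$, so that $\Lambda\le C/\omega$ and
$\varphi(\tau)/\varphi(t)\le\e^{C/\omega}$. Divide the inequality
$E(t)^{1/2}\le\e^\Lambda E(\tau)^{1/2}$ by $\varphi(t)$, and use
$1\le\varphi\le C\omega^{-1/2}\lara\xi$.

(iii) If $\omega\lara\xi\le1$, the claim follows from (i). So let $\omega\lara\xi\ge1$. Write
$\{\psi>0\}=(p,q)$. Choose $0<h<(q-p)/4$ such that $\psi'\ge0$ on $(-\infty,p+2h]$ and
$\psi'\le0$ on $[q-2h,\infty)$. On $[p+h,q-h]$ we have $|\psi'|\le C\psi$.

Let $J_j=[jh\omega,(j+1)h\omega)$ and $m_j=(\tr a)(J_j)$. Then $\alpha=\sum_jf_j$, where
$f_j=(1_{J_j}\,a\xi\cdot\xi)*\psi_\omega$, and at most $C/\omega$ terms are non-zero. If
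$y\in J_j$ and $z=t/\omega-jh$, then $(t-y)/\omega\in(z-h,z]$. Hence $f_j$ is non-decreasing
where $z\le p+2h$ and non-increasing where $z\ge q-h$. The remaining interval has length less
than $(q-p)\omega$, and on it $|f_j'|\le Cf_j/\omega$. Since
$\omega^2f_j\le C(m_j/\omega)(\omega\lara\xi)^2$, we obtain
\[
\int\frac{|f_j'|\,dt}{\omega^{-2}+f_j}\le C+2\log(1+\omega^2\sup f_j)
\le C+\frac{Cm_j}\omega+4\log(1+\omega\lara\xi).
\]
Take $\varphi=(\omega^{-2}+\alpha)^{1/2}$. Summing over $j$ gives
\[
\Lambda\le\frac12\sum_j\int\frac{|f_j'|\,dt}{\omega^{-2}+f_j}+\frac T{2\omega}
\le\frac C\omega\log(1+\omega\lara\xi).
\]
Finally, $\sup\varphi\le C\lara\xi^{3/2}$ and $1+\lara\xi\le(1+\omega\lara\xi)^{1/\omega}$.

(iv) We first show that for every finite measure $\sigma\ge0$ on $\R$ there is a smooth $c>0$,
constant for large $|t|$, with
\begin{equation}\label{meas}
\int_{[0,T]}c^{-1}\,d|\sigma-c^2dt|<\delta.
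\end{equation}
Write $\sigma=f\,dt+\sigma_s$ with $\sigma_s$ singular, and let $\eta>0$. Choose a smooth
$h\ge\eta$ with $\|f-h^2\|_{L^1(0,T)}\le(T+1)\eta^2$. Choose a compact Lebesgue null set
$K\subset[0,T]$ with $\sigma_s([0,T]\setminus K)\le\eta^2$, and $0\le\chi\in C_c^\infty$ with
$\chi=1$ on $K$ and $\int\chi\le\eta^2$. Put $c=h+\chi/\eta$. Since
$(c^2-h^2)/c\le2\chi/\eta$, the integral in \eqref{meas} is at most $(T+4+\sigma(\R))\eta$.
This proves \eqref{meas} for small $\eta$.

Apply this to $\sigma=a\theta\cdot\theta$ with $|\theta|=1$. We have
\[
|\sigma*\psi_\omega-c^2|\le|\sigma-c^2dt|*\psi_\omega+|c^2*\psi_\omega-c^2|.
\]
As $\omega\to0$, the first term on the right tends vaguely to $|\sigma-c^2dt|$, and the second
tends uniformly to zero. Hence $\int_0^T|\sigma*\psi_\omega-c^2|c^{-1}dt<\delta$ for small
$\omega$. Replacing $\theta$ by another unit vector $\theta'$ changes this integral by at most
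$2m|\theta-\theta'|/\min c$. By compactness of the sphere, finitely many functions $c$ serve
for all directions, with $2\delta$ in place of $\delta$. For large $|\xi|$ take
$\varphi=|\xi|c$, which gives $\Lambda\le C_\delta+\delta|\xi|$. For bounded $\xi$ use (i).
Since $\delta$ is arbitrary, the factor $\sup\varphi\le C_\delta|\xi|$ is harmless.

(v) By (i) we may assume $|\xi|\ge1$. The functions $\alpha/|\xi|^2$ are bounded in
$C^\mu(\R)$. Put $h=|\xi|^{-2/(2+\mu)}$ and $\varphi=|\xi|(f+h^\mu)^{1/2}$, where
$f=\alpha/|\xi|^2$ if $\mu\ge1$, and $f=(\alpha/|\xi|^2)*\psi_h$ if $\mu<1$. In both cases
$1\le\varphi\le C|\xi|$ and $|\varphi^2-\alpha|/\varphi\le C|\xi|h^{\mu/2}=C/h$. Moreover
$\int_0^T|\varphi'|/\varphi\,dt\le C/h$. For $\mu\ge1$ this follows from \eqref{cjs} applied to
$f+h^\mu$, and for $\mu<1$ from $|f'|\le Ch^{\mu-1}$.
\end{proof}

For $\beta=0$, part (v) is the estimate of \cite{CJS}, and part (iv) extends to measures an
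estimate of \cite{CDS} for integrable coefficients.

\subsection{Propagators and moderate nets}

Every derivative of $a_\eps$ and $b_\eps$ in \eqref{regs} is bounded by a power of $1/\eps$.
Differentiating \eqref{ode} therefore gives
\begin{equation}\label{time_der}
|\partial_t^k\widehat u_\eps(t,\xi)|\le C_k\eps^{-N_k}\lara\xi^k\cN_\eps(\xi)
\big(|\widehat g_{0,\eps}(\xi)|+|\widehat g_{1,\eps}(\xi)|\big).
\end{equation}

\begin{lemma}\label{lem_nets}
\leavevmode
\begin{itemize}
\item[(i)] Suppose that $\cN_\eps(\xi)\le C\eps^{-N}$ whenever
$\kappa\xi\in\supp\widehat\rho$. Then, for $g_0,g_1\in\E'(\R^n)$, the net $(u_\eps)_\eps$ is
moderate and is a very weak solution of every order $s\ge1$.
\item[(ii)] Let $a_\eps,b_\eps$ be any smooth real coefficients. If both $(g_\eps,0)$ and
$(0,g_\eps)$ are the data of moderate nets of solutions, then for some $N$,
\begin{equation}\label{test}
\sup_{t,\tau\in[0,T]}\int\|M_\eps(t,\tau,\xi)\|\,|\widehat g_\eps(\xi)|^2\,d\xi=O(\eps^{-N}).
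\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) The functions $\widehat g_j$ grow polynomially, and $|\xi|\le C/\kappa\le C/\eps$ on the
support of $\widehat u_\eps$. By \eqref{time_der}, the $L^2$ and $L^\infty$ norms of
$\partial_t^k\partial_x^\nu u_\eps(t)$ are at most $C_k\eps^{-N_k'}(C/\eps)^{|\nu|}$. This
gives moderateness and \eqref{gev_mod}.

(ii) The system for $(v,v')$ has trace $i\beta$, so $|\det M|=1$. For $2\times2$ matrices this
implies $\|M^{-1}\|=\|M\|$. Hence
\[
2\|M(t,\tau,\xi)\|\le\|M(t,0,\xi)\|^2+\|M(\tau,0,\xi)\|^2.
\]
The entries of $\widehat g_\eps M_\eps(t,0,\cdot)$ are the Fourier transforms of the two
solutions and of their time derivatives. Plancherel's theorem gives \eqref{test}.
\end{proof}

In the lower bounds we shall use only the following property of the regularised data: for some
$c_*>0$ and all small $\eps$,
\begin{equation}\label{data}
|\widehat g_\eps(\xi)|\ge\tfrac12|\widehat g(\xi)|\qquad\text{for }|\xi|\le c_*/\kappa(\eps).
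\end{equation}
It holds for \eqref{regs}, and trivially for $g_\eps=g$. All our counterexamples are built on
the intervals
\begin{equation}\label{intervals}
I_j=[t_j,t_j+\ell_j],\qquad t_j=\tfrac T2(1-2^{-j}),\quad \ell_j=2^{-j-3}T,\quad j\ge1.
\end{equation}
They lie in $[T/4,T/2]$, and $I_j$ is at distance at least $\ell_j$ from the others.

\section{Case 1: mollifiers with exponential tails}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm_main}(i)]
By \eqref{L} we have $\e^{C/\omega}\le C'\eps^{-N}$, so \eqref{sob} follows from Proposition
\ref{prop_upper}(ii). The same proposition gives $\cN_\eps(\xi)\le C\eps^{-N}\lara\xi$, and
Lemma \ref{lem_nets}(i) applies. Suppose that another moderate net solves the problem up to
negligible errors. The difference solves the regularised equation with negligible data and
right-hand side. By Duhamel's formula and the bound on $\cN_\eps$, all Sobolev norms of the
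difference and of its first time derivative are $O(\eps^q)$ for every $q$. The higher time
derivatives are then estimated from the equation.
\end{proof}

\subsection{Necessity of the logarithmic scale}

For $0<\eta\le1/10$ put
\[
p_\eta(\tau)=1-4\eta\sin2\tau-4\eta^2\sin^4\tau\in[\tfrac12,\tfrac32].
\]
As in \cite{CDS}, the equation $y''+p_\eta y=0$ has the explicit solution
$y(\tau)=\sin\tau\,\exp\big(2\eta\int_0^\tau\sin^2\tau'\,d\tau'\big)$. Its growth is stable
in the following sense.

\begin{lemma}\label{lem_hill}
There are $\delta,c\in(0,1/2)$, depending only on $\eta$, with the following property. If
$|\varrho-1|\le\delta$ and $q$ is continuous with $|q|\le\delta$, then for every integer
$N\ge1$ the propagator over $[0,N\pi]$ of
\begin{equation}\label{hill}
y'=z-qy,\qquad z'=-\varrho^2p_\eta y+qz-q^2y
\end{equation}
has norm at least $c\,\e^{cN}$.
\end{lemma}

\begin{proof}
For $\varrho=1$ and $q=0$, the propagator $M_0$ over a period has determinant $1$ and the
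eigenvalue $-\e^{\eta\pi}$. Use coordinates $(x_1,x_2)$ in which
$M_0=-\mathrm{diag}(\e^{\eta\pi},\e^{-\eta\pi})$, with the maximum norm. Let
$\delta'=(1-\e^{-\eta\pi})/2$. If $\delta$ is small, the propagator of \eqref{hill} over each
interval $[k\pi,(k+1)\pi]$ is within $\delta'$ of $M_0$. It maps a vector with
$|x_2|\le|x_1|$ to a vector with
\[
|\tilde x_1|\ge(\e^{\eta\pi}-\delta')|x_1|,\qquad
|\tilde x_2|\le(\e^{-\eta\pi}+\delta')|x_1|.
\]
Since $\e^{-\eta\pi}+\delta'<1<\e^{\eta\pi}-\delta'$, this can be iterated.
\end{proof}

\begin{lemma}\label{lem_shell}
Let $0\ne g\in\E'(\R^n)$, $0<\delta<1$ and $c>0$. Then
\[
\e^{c\lambda}\int_{||\xi|-\lambda|\le\delta\lambda}|\widehat g(\xi)|^2\,d\xi\to\infty
\qquad\text{as }\lambda\to\infty.
\]
\end{lemma}

\begin{proof}
For $\theta$ in a non-empty open subset of the unit sphere, $h(r)=\widehat g(r\theta)$ is a
non-zero entire function of exponential type with polynomial growth on $\R$. Every such
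function satisfies $\int_\R|\log|h(r)||(1+r^2)^{-1}dr<\infty$; see \cite[Chapter III]{K}. So
the mean of $\log|h|$ over $|r-\lambda|\le\delta\lambda$ is $o(\lambda)$. By Jensen's
inequality, the mean of $|h|^2$ there is at least $\e^{-o(\lambda)}$. Integrate in $\theta$ and
use Fatou's lemma.
\end{proof}

\begin{proposition}\label{prop_lower}
Suppose that the scales $\omega,\kappa$ violate \eqref{condE}, and let $0\ne g\in\E'(\R^n)$.
There is a continuous $a=a_0(t)I$ as in {\rm(H)}, with $1/2\le a_0\le3/2$ on $[0,T]$, such
that \eqref{test} fails whenever $b_\eps=0$, the net $a_\eps$ satisfies \eqref{acc}, and the
net $g_\eps$ satisfies \eqref{data}.
\end{proposition}

\begin{proof}
Let $\eta_j=1/(10j)$, and let $\delta_j,c_j$ be the corresponding constants in Lemma
\ref{lem_hill}. For a number $\eps_j<1/j$ to be chosen, put
\[
\lambda_j=\frac{\delta_j}{j\,(\omega(\eps_j)+\kappa(\eps_j))},\qquad
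N_j=\Big\lfloor\frac{\ell_j\lambda_j}\pi\Big\rfloor,\qquad
\Gamma_j=\{\xi:||\xi|-\lambda_j|\le\delta_j\lambda_j\}.
\]
Since \eqref{condE} fails, the ratio $\lambda_j/\log(1/\eps_j)$ can be made arbitrarily large
with $\eps_j$ arbitrarily small. By Lemma \ref{lem_shell} we can therefore fix $\eps_j$ so that
$\lambda_j,N_j\ge1$ and
\begin{equation}\label{choice}
\frac{c_j\e^{c_jN_j}}{16\lambda_j}\int_{\Gamma_j}|\widehat g|^2\,d\xi\ge\eps_j^{-j}.
\end{equation}
Let $t_j'=t_j+N_j\pi/\lambda_j\in I_j$. Define $a_0(t)=p_{\eta_j}(\lambda_j(t-t_j))$ on
$[t_j,t_j']$, and $a_0=1$ elsewhere on $[0,T]$. This function is continuous, because
$p_\eta=1$ at multiples of $\pi$ and $\eta_j\to0$. Extend it to a non-negative continuous
function with compact support.

Let $\eps=\eps_j$ and $\xi\in\Gamma_j$. For a solution $v$ of \eqref{ode} put
$y(\tau)=v(t_j+\tau/\lambda_j)$, $\varrho=|\xi|/\lambda_j$, and
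\[
q(\tau)=\frac1{\lambda_j}\int_{t_j}^{t_j+\tau/\lambda_j}(a_\eps-a)\xi\cdot\xi\,dt,
\qquad z=y'+qy.
\]
Then $y''+(\varrho^2p_{\eta_j}+q')y=0$ on $[0,N_j\pi]$, so $(y,z)$ solves \eqref{hill}. By
\eqref{acc}, for large $j$,
\[
|q|\le C\lambda_j\omega(\eps_j)\le C\delta_j/j\le\delta_j.
\]
The map $(v,v')\mapsto(y,z)$ has norm at most $2$, and its inverse has norm at most
$2\lambda_j$. Lemma \ref{lem_hill} thus gives
\[
\|M_{\eps_j}(t_j',t_j,\xi)\|\ge\frac{c_j\e^{c_jN_j}}{4\lambda_j},\qquad\xi\in\Gamma_j.
\]
On $\Gamma_j$ we have $|\xi|\le1/(j\kappa(\eps_j))$, so \eqref{data} applies for large $j$. By
\eqref{choice}, the left-hand side of \eqref{test} is at least $\eps_j^{-j}$ at $\eps=\eps_j$.
\end{proof}

Only the values of $a_0$ on $[T/4,T/2]$ were used. If positivity on all of $[0,T]$ is not
wanted, $a$ can be taken with support in $(0,T)$, as in \cite{GR}.

\begin{proof}[Proof of Theorems \ref{thm_main}(ii) and \ref{thm_scales}(i)]
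Proposition \ref{prop_lower} and Lemma \ref{lem_nets}(ii) show that \eqref{condE} is necessary
for every mollifier. For $\kappa=\eps\le\omega$, conditions \eqref{condE} and \eqref{L} are
equivalent, so the choice $g_\eps=g$ gives Theorem \ref{thm_main}(ii). Conversely, let $\psi$
be of type (E). For $|\xi|\le C/\kappa$, parts (i) and (ii) of Proposition \ref{prop_upper} give
\[
\cN_\eps(\xi)\le C'\kappa^{-1}\exp\big(C'\min(\kappa^{-1},\omega^{-1})\big).
\]
Under \eqref{condE} this is bounded by a power of $1/\eps$, and Lemma \ref{lem_nets}(i)
applies.
\end{proof}

\section{Case 2: compactly supported mollifiers}

\subsection{Sufficient conditions}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm_scales}(ii) and (iii)]
For $|\xi|\le C/\kappa$, Proposition \ref{prop_upper}(iii) gives
$\log\cN_\eps(\xi)\le C'\omega^{-1}\log(1+\omega/\kappa)$. So under \eqref{condC} we can apply
Lemma \ref{lem_nets}(i).

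If $g_j\in\gamma^s_c$, then $|\widehat g_j(\xi)|\le C\e^{-2c\lara\xi^{1/s}}$ for some $c>0$.
The inequality $\log y\le y$ gives $A\log R\le cR^{1/s}+sA\log(sA/c)$ for $A,R>0$. Taking
$A=C/\omega$ and $R=\lara\xi$ in Proposition \ref{prop_upper}(iii), we obtain
\[
\cN_\eps(\xi)\le\exp\big(c\lara\xi^{1/s}+C'\omega^{-1}\log(2/\omega)\big).
\]
By \eqref{condG} and \eqref{time_der},
$|\partial_t^k\widehat u_\eps|\le C_k\eps^{-N_k}\e^{-c\lara\xi^{1/s}/2}$. This gives
moderateness and \eqref{gev_mod}.
\end{proof}

\begin{remark}
Proposition \ref{prop_upper}(iii) needs some condition on the zeros of $\psi$. Indeed, if $a$
is a Dirac mass, then $a_\eps$ is a rescaled copy of $\psi$, and $\psi$ could coincide on an
interval with a multiple of the coefficient of \cite{CS}. On the other hand, by Proposition
\ref{prop_upper}(i), the condition $1/\kappa=O(\log(1/\eps))$ makes $(\omega,\kappa)$
admissible for every mollifier.
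\end{remark}

\subsection{A cell which loses derivatives}

Fix $0<\tau_1<\tau_2<1/4$ and real $a^0,b^0\in C_c^\infty((0,1/4))$ such that
\begin{equation}\label{cell}
\begin{gathered}
a^0\ge0,\qquad\supp a^0\subset(\tau_1,\tau_2),\qquad
a^0+(b^0)^2>0\ \text{ on }[\tau_1,\tau_2],\\
b^0=1\ \text{ near }\tau_1,\qquad b^0=-1\ \text{ near }\tau_2.
\end{gathered}
\end{equation}
Choose $r_0\in(0,1)$ so small that these properties, including the support in $(0,1/4)$,
persist after convolution with any mollifier $\phi$ supported in $[-r_0,r_0]$, with a uniform
lower bound in the third condition.

\begin{lemma}\label{lem_cell}
There is $\zeta_0>1$ with the following property. Let $\phi$ be as above,
$\vartheta\in[1/2,1]$, $\tilde a=a^0*\phi$ and $\tilde b=\vartheta\,b^0*\phi$. For
$\zeta\ge\zeta_0$, the propagator over $[0,1]$ of
\begin{equation}\label{cell_ode}
y''-i\zeta\tilde b\,y'+\zeta^2\tilde a\,y=0
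\end{equation}
has spectral radius at least $\zeta^{1/2}$.
\end{lemma}

\begin{proof}
Here $O(\cdot)$ refers to $\zeta\to\infty$, and all constants are uniform in $\phi$ and
$\vartheta$. Extend the coefficients with period $1$. The propagator over $[0,1]$ is conjugate
to $M_2M_1$, where $M_1=(m_{jk})$ and $M_2$ are the propagators over $[\tau_1,\tau_2]$ and
$[\tau_2,1+\tau_1]$.

On $[\tau_1,\tau_2]$ the roots $\lambda_\pm=(\tilde b\pm(\tilde b^2+4\tilde a)^{1/2})/2$ are
uniformly separated and uniformly smooth. Define $w=(w_+,w_-)$ by
\[
y=w_++w_-,\qquad y'=i\zeta(\lambda_+w_++\lambda_-w_-).
\]
Then $w'=(i\zeta D+R)w$, where $D=\mathrm{diag}(\lambda_+,\lambda_-)$ and $R$ is independent
of $\zeta$ and bounded in $C^1$. Let $R_d$ be the diagonal part of $R$, and let $S$ be the
off-diagonal matrix with $i[D,S]=R_d-R$. The substitution $w=(I+S/\zeta)\tilde w$ gives
$\tilde w'=(i\zeta D+R_d+O(1/\zeta))\tilde w$. Since $D$ is real, the propagator for $w$ is
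\[
\exp\int_{\tau_1}^{\tau_2}(i\zeta D+R_d)\,d\tau+O(1/\zeta).
\]
The first term is diagonal, and its diagonal entries are bounded above and below in modulus.

Now $\lambda_-(\tau_1)=0$, whereas $\lambda_-(\tau_2)=-\vartheta$ and $\lambda_+(\tau_2)=0$.
The data $(y,y')=(1,0)$ at $\tau_1$ correspond to $w=(0,1)$. They lead to
$y'(\tau_2)=-i\zeta\vartheta\,w_-(\tau_2)$, so $|m_{21}|\ge c\zeta$ for large $\zeta$, and
$m_{11}=O(1)$. The data $(y,y')=(0,1)$ correspond to $w=O(1/\zeta)$, so $m_{22}=O(1)$.

On $[\tau_2,1+\tau_1]$ we have $\tilde a=0$. With
$\chi(\tau)=\zeta\int_{\tau_2}^\tau\tilde b$, it follows that
\[
M_2=\begin{pmatrix}1&J\\0&\e^{i\chi(1+\tau_1)}\end{pmatrix},\qquad
J=\int_{\tau_2}^{1+\tau_1}\e^{i\chi(\tau)}\,d\tau.
\]
The function $\chi$ is constant on $[1/4,1]$, and the rest of the interval has length less than
$1/4$. Hence $|J|\ge1/2$, and
\[
|\tr(M_2M_1)|=|m_{11}+Jm_{21}+\e^{i\chi(1+\tau_1)}m_{22}|\ge c\zeta/2-C.
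\]
The spectral radius is at least half of this.
\end{proof}

\subsection{Necessary conditions}

We place $N_j$ cells of width $d_j$ and amplitude $h_j$ in the interval $I_j$ of
\eqref{intervals}. More precisely, let $N_j\ge1$, $N_jd_j\le\ell_j$ and $0<h_j\to0$, and put
\begin{equation}\label{train}
\begin{split}
a(t)&=\sum_jh_j^2\sum_{k=0}^{N_j-1}a^0\Big(\frac{t-t_j}{d_j}-k\Big)I,\\
b(t)&=\sum_jh_j\sum_{k=0}^{N_j-1}b^0\Big(\frac{t-t_j}{d_j}-k\Big)(1,0,\dots,0).
\end{split}
\end{equation}
These coefficients are continuous, are supported in $(0,T)$, and satisfy (H).

Let $\supp\psi\subset[-Kr_0,Kr_0]$, and suppose that $K\omega(\eps)\le d_j$. Then the other
blocks do not contribute to $a_\eps,b_\eps$ on $I_j$. In the variable $(t-t_j)/d_j$, equation
\eqref{ode} consists of $N_j$ identical copies of \eqref{cell_ode}, with
$\phi=\psi_{\omega/d_j}$, $\zeta=h_jd_j|\xi|$ and $\vartheta=\xi_1/|\xi|$. Rescaling time does
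not change the spectral radius of the propagator. So Lemma \ref{lem_cell} gives
\begin{equation}\label{block}
\|M_\eps(t_j+N_jd_j,t_j,\xi)\|\ge(h_jd_j|\xi|)^{N_j/2}
\quad\text{if }\xi_1\ge\tfrac12|\xi|\text{ and }h_jd_j|\xi|\ge\zeta_0.
\end{equation}
We shall use this on the sets $\Omega_R=\{\xi_1\ge|\xi|/2,\ R/2\le|\xi|\le R\}$, which have
measure at least $1$ for large $R$.

\begin{proof}[Proof of Theorem \ref{thm_none}]
Take $N_j=j$, $d_j=\ell_j/j$ and $h_j=\e^{-1/d_j}$. The coefficients \eqref{train} are then
smooth. Let $g=\delta_0$ and $R=c_*/\eps$. For each fixed $j$, \eqref{block} and \eqref{data}
hold on $\Omega_R$ once $\eps$ is small. The left-hand side of \eqref{test} is then at least
$c_j\eps^{-j/2}$ with $c_j>0$. As $j$ is arbitrary, \eqref{test} fails, and Lemma
\ref{lem_nets}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm_scales}(ii) and (iii)]
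Let $\psi$ be any compactly supported mollifier. We use \eqref{train} with $h_j=1/j$,
$d_j=K\omega(\eps_j)$ and $N_j=\lfloor\ell_j/d_j\rfloor$. The numbers $\eps_j<1/j$ are chosen
below, so small that $N_j\ge\ell_j/(2K\omega(\eps_j))$. By Lemma \ref{lem_nets}(ii), it is
enough to make the left-hand side of \eqref{test} at least $\eps_j^{-j}$ at $\eps=\eps_j$.

(ii) If \eqref{condC} fails, then $\omega^{-1}\log(1+\omega/\kappa)/\log(1/\eps)\to\infty$
along a sequence $\eps\to0$. Suppose first that $\omega/\kappa$ is bounded along a subsequence.
There $\omega^{-1}\log(1+\omega/\kappa)\le1/\kappa\le C/(\omega+\kappa)$, so \eqref{condE}
fails, and this case is already settled.

Otherwise $\omega/\kappa\to\infty$ along the sequence. Take $g=\delta_0$ and $R=c_*/\kappa$.
If $\eps_j$ is far enough along the sequence, then
$h_jd_j|\xi|\ge(\omega/\kappa)^{1/2}\ge\zeta_0$ on $\Omega_R$. By \eqref{block} and
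\eqref{data}, the left-hand side of \eqref{test} is at least
\[
\frac14\exp\Big(\frac{\ell_j}{8K\omega}\log\frac\omega\kappa\Big).
\]
We fix $\eps_j$ so that this exceeds $\eps_j^{-j}$.

(iii) There is $g\in\gamma^s_c(\R^n)$ with $\widehat g(\xi)\ge c\,\e^{-\lara\xi^{1/s}}$.
Indeed, take $g=\chi G$, where $\widehat G(\xi)=\e^{-\lara\xi^{1/s}}$, $0\ne\chi\in\gamma^s_c$
and $\widehat\chi\ge0$. If \eqref{condG} fails, then
$\omega^{-1}\log(1/\omega)/\log(1/\eps)\to\infty$ along a sequence $\eps\to0$. Put
$R=\omega^{-(1+s)/2}$, so that $R^{1/s}=o(1/\omega)$. If $\eps_j$ is far enough along the
sequence, then on $\Omega_R$ we have $h_jd_j|\xi|\ge\omega^{-(s-1)/4}\ge\zeta_0$ and
$|\widehat g|^2\ge\e^{-1/\omega}$. The left-hand side of \eqref{test} is at least
\[
\exp\Big(\frac{(s-1)\ell_j}{16K\omega}\log\frac1\omega-\frac1\omega\Big).
\]
Again we fix $\eps_j$ so that this exceeds $\eps_j^{-j}$.
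\end{proof}

\begin{remark}\label{rem_local}
Property \eqref{data}, with $\kappa=\eps$, also holds for the truncated Gevrey mollifier used
for the data in \cite[Section 5]{GR}. With that mollifier, or with unregularised data in
$\gamma^s_c$, the data are supported in a fixed compact set. The mollified coefficients in our
examples are uniformly bounded, so by finite speed of propagation the solutions are also
supported in a fixed compact set. Hence these nets fail the local estimates \eqref{gev_mod} as
well, for every order $s$.
\end{remark}

\section{Case 3: coefficients depending on time and space}

\begin{proof}[Proof of Theorem \ref{thm_tx}]
For fixed $\eps$ the regularised equation is uniformly strictly hyperbolic, and all derivatives
of its coefficients are bounded. So it has a unique solution in $C^\infty([0,T];H^\infty)$. We
drop the subscript $\eps$, and write $Z=\omega\partial_{(t,x)}$ and $u_\nu=Z^\nu u$ for
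multi-indices $\nu$ in $1+n$ variables. Norms and scalar products are those of $L^2(\R^n)$.

Since $|\partial^\nu\psi|\le C_\nu\psi$ and the original matrix is non-negative, the
regularised matrix satisfies $-C_\nu a\le Z^\nu a\le C_\nu a$. Hence, for vector fields $P,Q$,
\begin{equation}\label{forms}
|((Z^\nu a)P,Q)|\le C_\nu(aP,P)^{1/2}(aQ,Q)^{1/2},\qquad\omega\|P\|^2\le(aP,P).
\end{equation}
Applying $Z^\nu$ to any other regularised coefficient gives a function bounded by
$C_\nu\omega^{|\nu|}\tilde\omega^{-L-|\nu|}$. By the choice of $\tilde\omega$,
\begin{equation}\label{lower_coef}
|Z^\nu c|+|Z^\nu d|+|Z^\nu e|\le C_\nu\omega^{-1/2}\ \text{ for all }\nu,\qquad
|Z^\nu b|\le C_\nu\ \text{ for }\nu\ne0.
\end{equation}
Put $E_{-1}=0$ and
\[
E_k(t)=\sum_{|\nu|\le k}
\big(\|\partial_tu_\nu\|^2+(a\nabla u_\nu,\nabla u_\nu)+\|u_\nu\|^2\big).
\]
For $|\nu|\le k$ we have
\begin{equation}\label{diff_eq}
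\partial_t^2u_\nu-b\cdot\nabla\partial_tu_\nu-\dv(a\nabla u_\nu)=\dv G_\nu+R_\nu+Z^\nu f,
\end{equation}
where
\begin{align*}
G_\nu&=\sum_{\nu'<\nu}\binom\nu{\nu'}(Z^{\nu-\nu'}a)\nabla u_{\nu'},\\
R_\nu&=\sum_{\nu'<\nu}\binom\nu{\nu'}(Z^{\nu-\nu'}b)\cdot\nabla\partial_tu_{\nu'}
-Z^\nu(c\cdot\nabla u+d\,\partial_tu+e\,u).
\end{align*}
In these sums $|\nu'|\le k-1$, so each first derivative of $u_{\nu'}$ is
$\omega^{-1}u_{\nu''}$ with $|\nu''|\le k$. Thus \eqref{forms} and \eqref{lower_coef} give
\begin{gather*}
\|R_\nu\|\le C\omega^{-1}E_k^{1/2},\qquad
|(G_\nu,\nabla u_\nu)|\le CE_{k-1}^{1/2}E_k^{1/2},\\
|(\partial_tG_\nu,\nabla u_\nu)|\le C\omega^{-1}E_k.
\end{gather*}
Taking the scalar product of \eqref{diff_eq} with $\partial_tu_\nu$ and integrating by parts,
we find
\begin{multline*}
\frac d{dt}\Big(\|\partial_tu_\nu\|^2+(a\nabla u_\nu,\nabla u_\nu)
+2\re(G_\nu,\nabla u_\nu)\Big)\\
=((\partial_ta)\nabla u_\nu,\nabla u_\nu)-((\dv b)\partial_tu_\nu,\partial_tu_\nu)\\
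+2\re(\partial_tG_\nu,\nabla u_\nu)+2\re(R_\nu+Z^\nu f,\partial_tu_\nu).
\end{multline*}
The right-hand side is at most $C\omega^{-1}E_k+\|Z^\nu f\|^2$, and
$\frac d{dt}\|u_\nu\|^2\le E_k$. Let
$A_k=E_k(0)+\sum_{|\nu|\le k}\int_0^T\|Z^\nu f\|^2dt$. Integrating, summing over $\nu$ and
using Young's inequality, we get
\[
E_k(t)\le C_k\Big(A_k+E_{k-1}(t)+\frac1\omega\int_0^tE_k\,d\tau\Big).
\]
By Gronwall's lemma and induction on $k$, $\sup_tE_k\le C_k'\e^{C_k'/\omega}A_k$. The time
derivatives of $u$ at $t=0$ are computed from the equation. Hence $A_k$ is bounded by a power
of $1/\omega$ times the squares of finitely many of the norms of $f,g_0,g_1$ which define
moderateness. Under \eqref{L} this proves the moderateness and negligibility assertions.

If \eqref{L} fails, take the coefficient $a=a(t)$ and the data of Theorem \ref{thm_main}(ii),
and let $f$ and the other coefficients vanish. Then $a*\psi_\omega+\omega I$ is independent of
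$x$ and satisfies \eqref{acc}. So one of the two sets of data has no moderate solution.
\end{proof}

\section{Convergence and consistency with the classical theory}

\begin{proof}[Proof of Theorem \ref{thm_conv}]
(i) Use Proposition \ref{prop_upper}(iv) if $s=1$, and Proposition \ref{prop_upper}(v) if
$s>1$. In both cases, for small $\eps$,
\begin{equation}\label{unif}
\cN_\eps(\xi)\le C\e^{(r-r')\lara\xi^{1/s}}.
\end{equation}

(ii) Fix $\xi$ and initial values $v_0,v_1$, and let $v_\omega$ be the corresponding solution
of \eqref{ode}. Put $\sigma=a\xi\cdot\xi$ and $\Phi_\omega=\xi\cdot(B*\psi_\omega)$, so that
$\beta=\Phi_\omega'$. Then
\begin{equation}\label{volt_reg}
v_\omega(t)=v_0+\int_0^t\e^{i\Phi_\omega(\tau)}\Big(\e^{-i\Phi_\omega(0)}v_1
-\int_0^\tau\e^{-i\Phi_\omega}v_\omega\,(\sigma*\psi_\omega)\,dy\Big)d\tau.
\end{equation}
By Proposition \ref{prop_upper}(i), the functions $v_\omega$ are uniformly bounded and
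uniformly Lipschitz on $[0,T]$. Let $v$ be a uniform limit along a sequence $\omega\to0$. We
pass to the limit in \eqref{volt_reg}.

Let $\Psi(z)=\int_{-\infty}^z\psi$. If $B$ has one-sided values at $y$, then for every
$z\in\R$,
\[
(B*\psi_\omega)(y+\omega z)=\int B(y+\omega z')\psi(z-z')\,dz'
\to(1-\Psi(z))B(y-)+\Psi(z)B(y+).
\]
This is the usual convergence of mollifications at Lebesgue points, applied on each side of
$y$. In particular, $\Phi_\omega\to\xi\cdot B$ almost everywhere and $\Phi_\omega(0)\to0$.

In the inner integral of \eqref{volt_reg} we may replace $v_\omega$ by $v$, because
$\sigma*\psi_\omega$ is bounded in $L^1$. By Fubini's theorem, the resulting integral equals
\[
\int\!\!\int\psi(z)\,\big(1_{[0,\tau]}\,v\,\e^{-i\Phi_\omega}\big)(y+\omega z)\,dz\,d\sigma(y).
\]
Suppose that $\tau$ is not an atom of $\sigma$. By (R), dominated convergence and the
substitution $p=\Psi(z)$, this tends to $\int_{(0,\tau]}\Theta(y,\xi)v(y)\,d\sigma(y)$. There
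are only countably many atoms. Dominated convergence in $\tau$ now shows that $v$ solves
\eqref{volterra}, with $v_0,v_1$ in place of $\widehat g_0(\xi),\widehat g_1(\xi)$.

Since $|\Theta|\le1$, the difference $w$ of two continuous solutions of this equation satisfies
$|w(t)|\le\sigma(\R)\int_0^t\sup_{[0,\tau]}|w|\,d\tau$. So $w=0$ by Gronwall's lemma. By the
Arzel\`a--Ascoli theorem, the whole family $v_\omega$ therefore converges uniformly to the
unique solution.

Let $v_\eps^0,v_\eps^1$ be the solutions with initial values $(1,0)$ and $(0,1)$, and let
$v^0,v^1$ be their limits. Put $\widehat u=v^0\widehat g_0+v^1\widehat g_1$. Then
\[
\widehat u_\eps-\widehat u=\sum_{j=0,1}v_\eps^j\,(\widehat g_{j,\eps}-\widehat g_j)
+\sum_{j=0,1}(v_\eps^j-v^j)\,\widehat g_j.
\]
By \eqref{unif}, the first sum tends to zero in the norm of $X^s_{r'}$, uniformly in $t$. So
does the second, by \eqref{unif} and dominated convergence applied to $\sup_t|v_\eps^j-v^j|$.

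(iii) If $a,b\in L^1$, then (R) holds with $B(t)=\int_0^tb$, and $\Theta=\e^{-i\xi\cdot B}$.
Equation \eqref{volterra} then says that $v'$ is absolutely continuous and
$v''-i(b\cdot\xi)v'+(a\xi\cdot\xi)v=0$ almost everywhere, with the given initial values. This
is \eqref{CP} after Fourier transformation.
\end{proof}

\begin{remark}\label{rem_R}
The existence of one-sided values cannot be dropped from (R), even for bounded $B$. Let $n=1$,
$a=\delta_{t_0}$ with $0<t_0<T$, and $r_j=2^{-j^2}t_0$ for $j\ge1$. Let $B=1$ on the sets
$r_{j+1}<|t-t_0|<r_j$ with $j$ odd, and $B=0$ elsewhere. Along $\omega=(r_jr_{j+1})^{1/2}$, the
quantity $(B*\psi_\omega)(t_0+\omega z)$ tends to $1$ for odd $j$ and to $0$ for even $j$. For
$(v_0,v_1)=(1,0)$, the proof above gives the two limits
\[
v(t)=1-\xi^2\Theta\int_{t_0}^t\e^{i\xi B}\,d\tau\quad(t>t_0),
\qquad\Theta=\e^{-i\xi}\ \text{ or }\ \Theta=1.
\]
So for $g_0\ne0$ and $g_1=0$ the net diverges, for every mollifier and every continuous scale.
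A condition at the initial time is also needed: if $a=\delta_0$ and $b=0$, the limit depends on
$\int_0^\infty\psi$.
\end{remark}

\begin{remark}
For the model coefficients of \cite{GR,DGL1} no logarithm is needed. Let
$a=\sum_{j=1}^JA_j\sigma_j$, where the $A_j\ge0$ are constant matrices and each $\sigma_j$ is a
Dirac mass or the indicator function of a bounded interval. Let $\psi$ be unimodal. Then each
$f_j=(A_j\xi\cdot\xi)\,\sigma_j*\psi_\omega$ is unimodal. For
$\varphi^2=1+\sum_j\min(f_j,\lara\xi^4)$ we have
\[
\int_0^T\frac{|\varphi'|}\varphi\,dt\le J\log(1+\lara\xi^4),\qquad
\frac{|\varphi^2-\alpha|}\varphi\le1+\frac{\alpha}{\lara\xi^2}.
\]
Lemma \ref{lem_energy} gives $\cN_\eps(\xi)\le C\lara\xi^{4J+2}$, uniformly in $\eps$ and $b$.
Hence all scales $\omega,\kappa$ give moderate nets. If (R) holds and $g_0,g_1\in H^r$, the
proof above shows that $u_\eps\to u$ in $C([0,T];H^{r-4J-2})$.
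\end{remark}

\end{document}
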